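\documentclass[12pt]{article}

\usepackage{amsmath, amsthm, amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{coro}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{rem}{Remark}

\def\<{\langle}
\def\>{\rangle}
\def\Ha{\mathcal H}
\def\Ka{\mathcal K}
\def\Ae{\mathcal A}
\def\Be{\mathcal B}
\def\Fe{\mathcal F}
\def\Me{\mathcal M}
\def\Ne{\mathcal N}
\def\Ra{\mathcal R}
\def\Ni{\mathcal N_\infty}

\title{On the decoherence free algebra and the reversible part of a quantum channel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study quantum channels with a faithful normal invariant state. A theorem of Carbone and Jen\v cov\'a states that, on an atomic von Neumann algebra, the decoherence free algebra of such a channel is spanned by the peripheral eigenvectors, and so is atomic. We show that this is false on $B(\Ha)$: every properly infinite von Neumann subalgebra is the decoherence free algebra of a mixing channel with a faithful invariant state. We prove a corrected statement beyond the atomic case, and we construct the conditional expectation onto the decoherence free algebra on every finite von Neumann algebra. Finally, we determine exactly the algebras on which each of these conclusions holds for all channels.
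\end{abstract}

\section{Introduction}

The long time behavior of a quantum channel $\Phi$ on a von Neumann algebra $\Ae$ is usually described through one of two subalgebras. The decoherence free algebra (DFA) $\Ne$ consists of the observables on which all powers of $\Phi$ are multiplicative. The reversible subalgebra $\Me_r$ is spanned by the eigenvectors with eigenvalues of modulus one. Suppose that $\Phi$ has a faithful normal invariant state. Then $\Me_r$ is the range of a normal conditional expectation and $\Me_r\subseteq\Ne$, with equality in finite dimension. It is natural to ask when equality persists and, in view of the theory of environmental decoherence \cite{BO,CSU}, when $\Ne$ is at least the range of a normal conditional expectation.

Carbone and Jen\v cov\'a \cite[Theorem 1, Corollary 1, Remark 2]{CJ} state that both properties hold whenever $\Ae$ is atomic, in discrete and in continuous time. Sasso and Umanit\`a \cite{SU} proved them for uniformly continuous semigroups on $B(\Ha)$. Decoherence free algebras of type II and III appear in \cite{SU,AFK}, for semigroups without a faithful invariant state. On non atomic algebras, results on the conditional expectation usually require that the dynamics commutes with a modular group \cite{LO} or preserves a trace \cite{St}.

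We show that the statement of \cite{CJ} is false as it stands. There is an explicit channel on $B(\Ha)$, with two Kraus operators and a faithful normal invariant state, for which $\Ne=B(\Ha)$ and $\Me_r=\mathbb CI$. In fact any properly infinite subalgebra, for instance any type III factor, occurs as $\Ne$ while $\Me_r=\mathbb CI$. The gap is in \cite[Proposition 4(ii)]{CJ}, according to which $\Phi$ maps $\Ne$ \emph{onto} itself. Without this step, the argument of \cite{CJ} shows that on atomic algebras $\Me_r$ equals
\[
\Ni:=\bigcap_n\Phi^n(\Ne).
\]
Following St\o rmer \cite{St}, who studied its analogue for positive maps, we call $\Ni$ the multiplicative core.

Our main result (Theorem \ref{thm:main}) answers both questions, for $\Ne$ and for $\Ni$, on all von Neumann algebras with separable predual. For channels with a faithful invariant state, the equality $\Ne=\Me_r$ always holds precisely on direct sums of matrix algebras, and $\Ni=\Me_r$ precisely on atomic algebras. A conditional expectation onto $\Ne$ always exists precisely on finite algebras, and one onto $\Ni$ precisely on direct sums of a finite and an atomic algebra. Neither an invariant trace nor a modular condition is assumed. For an individual channel, atomicity can be weakened to the condition that the atomic part of $\Ae$ is reached by the evolution.

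Section \ref{sec:positive} contains the positive results. In Section \ref{sec:negative} we construct the counterexamples and deduce the classification. Section \ref{sec:examples} gives further examples, with a finite DFA and in continuous time.

\section{Decoherence free algebra, multiplicative core and conditional expectations}\label{sec:positive}

Throughout, Hilbert spaces are separable, von Neumann algebras have separable predual and states are normal. Subalgebras are unital von Neumann subalgebras. An algebra is atomic if it is a direct sum of type I factors, and diffuse if it has no minimal projections. Every $\Ae$ is the direct sum of an atomic and a diffuse part.

A channel is a normal unital completely positive map $\Phi:\Ae\to\Ae$. Its multiplicative domain
\[
\Me(\Phi)=\{A:\ \Phi(A^*A)=\Phi(A)^*\Phi(A),\ \Phi(AA^*)=\Phi(A)\Phi(A)^*\}
\]
is a subalgebra, and by \cite{choi}
\begin{equation}\label{eq:mult}
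\Phi(AB)=\Phi(A)\Phi(B)\qquad\mbox{if $A$ or $B$ is in }\Me(\Phi).
\end{equation}
For $\Phi=\sum_kV_k^*\cdot V_k$ on $B(\Ha)$ we have, by \cite[Proposition 2]{CJ},
\begin{equation}\label{eq:kraus}
\Me(\Phi)=\{V_jV_k^*\}_{j,k}'.
\end{equation}
We put $\Ne=\bigcap_n\Me(\Phi^n)$ and $\Ni=\bigcap_n\Phi^n(\Ne)$. We write $\Fe$ for the set of fixed points and $\Me_r$ for the $w^*$-closed span of the eigenvectors with unimodular eigenvalues.

In this section $\Phi$ has a faithful invariant state $\varphi$. Then $\Phi|_\Ne$ is an injective, hence isometric, *-endomorphism, and $\Ni$ is the largest subalgebra on which $\Phi$ is a *-automorphism. A subalgebra is called \emph{$\varphi$-expected} if it is the range of a normal conditional expectation preserving $\varphi$. Such an expectation is unique and faithful. We will use the following known facts.
\begin{itemize}
\item $\Fe$ is a $\varphi$-expected subalgebra, and its expectation is the pointwise $w^*$-limit $E_\Fe=\lim_n\frac1n\sum_{k<n}\Phi^k$ \cite{KN}.
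\item $\Me_r$ is a $\varphi$-expected subalgebra on which $\Phi$ is a *-automorphism (\cite{BGKS}, \cite[Lemma 1]{CJ}). We denote its expectation by $E_r$. Thus $\Fe\subseteq\Me_r\subseteq\Ni\subseteq\Ne$.
\item A subalgebra is $\varphi$-expected if and only if it is invariant under the modular group of $\varphi$ \cite{Tak}. This applies to subalgebras of the centralizer of $\varphi$ and to intersections of $\varphi$-expected subalgebras.
\item The range of a normal conditional expectation on an atomic algebra is atomic \cite{Tom}.
\end{itemize}

We first record why conditional expectations onto $\Ni$ matter. The next proposition combines two standard tools, the dual channel and the unitary part of a contraction; see \cite{Moh} for a related use of the dual.

\begin{prop}\label{prop:eid}
There is a largest $\varphi$-expected subalgebra $\Ra$ on which $\Phi$ is a *-automorphism. Its expectation $E_\Ra$ commutes with $\Phi$, and $\Phi^n(X)\to0$ in the $w^*$-topology for all $X\in\ker E_\Ra$.
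\end{prop}

\begin{proof}
Let $\Omega$ and $\Delta$ be the GNS vector and the modular operator of $\varphi$, and let $\Ka$ be the completion of $\Ae$ for the scalar product $\<A\Omega,\Delta^{1/2}B\Omega\>$. Every $\varphi$-preserving channel extends to a contraction of $\Ka$, whose adjoint again comes from a $\varphi$-preserving channel \cite{AC,Petz}. Let $T$ be the extension of $\Phi$ and let $\Phi^\dagger$ be the channel giving $T^*$. The subspace
\[
\Ka_u=\{\xi:\ T^{*n}T^n\xi=\xi=T^nT^{*n}\xi\ \mbox{ for all }n\}
\]
reduces $T$, and $T^n\to0$ weakly on $\Ka_u^\perp$ \cite{Fog}.

Put $\Ra=\Ae\cap\Ka_u$. This is the intersection of the fixed point algebras of the channels $\Phi^{\dagger n}\Phi^n$ and $\Phi^n\Phi^{\dagger n}$, so it is a $\varphi$-expected subalgebra. The maps $\Phi$ and $\Phi^\dagger$ preserve $\Ra$ and are mutually inverse on it. For $A\in\Ra$, the Schwarz inequality gives
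\[
A^*A=\Phi^\dagger(\Phi(A^*A))\ge\Phi^\dagger(\Phi(A)^*\Phi(A))\ge A^*A,
\]
so $\Phi|_\Ra$ is a *-automorphism. By \eqref{eq:mult}, $\varphi(\Phi(A)\Phi(X))=\varphi(AX)$ for $A\in\Ra$ and $X\in\Ae$. Hence $\ker E_\Ra$ is $\Phi$-invariant and $E_\Ra$ commutes with $\Phi$. If $X\in\ker E_\Ra$, any $w^*$-cluster point of $(\Phi^n(X))_n$ is also a weak cluster point in $\Ka$. It therefore lies in $\Ka_u\cap\ker E_\Ra=\{0\}$.

Finally, let $\Be$ be $\varphi$-expected and let $\alpha=\Phi|_\Be$ be an automorphism. The channels $\alpha^{\pm1}\circ E_\Be$ are both contractions of $\Ka$, so $T^n$ is isometric on $\Be$. Thus $\Phi^{\dagger n}\Phi^n$ is the identity on $\Be$. Since $\Be=\Phi^n(\Be)$, so is $\Phi^n\Phi^{\dagger n}$, and $\Be\subseteq\Ra$.
\end{proof}

Thus a splitting of $\Ae$ as in \cite[Remark 3]{CJ} exists on every von Neumann algebra. Its automorphic summand $\Ra$ is all of $\Ni$ exactly when $\Ni$ is $\varphi$-expected.

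\subsection{Algebras with an atomic part}

Let $Z$ be the central projection such that $\Ae Z$ is the atomic part of $\Ae$, and let $P\in\Fe$ be the support projection of $H:=E_\Fe(Z)$. One may think of $P$ as the part of the system from which the atomic part is reached. For $Z=I$, the next theorem is essentially what the argument of \cite{CJ} proves. The general case is a noncommutative relative of Orey's convergence theorem \cite{Orey}.

\begin{thm}\label{thm:atomic}
The projection $P$ is central in $\Ni$, and $Z\le P$. If $\psi\in\Ae_*$ vanishes on $\Me_r$, then
\begin{equation}\label{eq:norm}
\lim_n\big\|\psi\circ\Phi^n|_{P\Ae P}\big\|=0 .
\end{equation}
Consequently $\Ni P=\Me_rP$. In particular, $\Ni=\Me_r$ if $\Ae$ is atomic, or if $\Fe=\mathbb CI$ and $\Ae$ has at least one minimal projection.
\end{thm}

\begin{proof}
By \eqref{eq:mult}, $\Phi^k(Z)$ commutes with $\Phi^k(\Ne)\supseteq\Ni$. Hence $H$ and $P$ commute with $\Ni$. Since $E_\Fe(Z(I-P))=H(I-P)=0$ and $E_\Fe$ is faithful, $Z\le P$.

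To prove \eqref{eq:norm} we may assume that $\psi$ is hermitian. The hermitian functionals $\psi'$ lying between two multiples of $\varphi$ are norm dense among the hermitian normal functionals, because $\Omega$ is cyclic for the commutant. If $\psi'$ is close to $\psi$, then so is $\psi'-\psi'\circ E_r$, which has the same domination property and vanishes on $\Me_r$. After rescaling, we may therefore assume $-\varphi\le\psi\le\varphi$. The same bounds hold for $\psi_n:=\psi\circ\Phi^n$.

We will use the following observation. If $-\omega\le\chi\le\omega$, the Cauchy--Schwarz inequality for the positive functionals $(\omega\pm\chi)/2$ gives
\begin{equation}\label{eq:cs}
|\chi(B^*A)|\le\omega(A^*A)^{1/2}\omega(B^*B)^{1/2}.
\end{equation}

Fix $X\in\Ae$. By \eqref{eq:cs}, $\psi$ extends to a bounded functional on the GNS space of $\varphi$, on which $\Phi$ acts as a contraction. A unitary dilation of this contraction gives a complex measure $\mu$ on the unit circle with $\psi_k(X)=\int\lambda^kd\mu(\lambda)$ for $k\ge0$. For $|\lambda|=1$, a $w^*$-cluster point $X_\lambda$ of $\frac1n\sum_{k<n}\bar\lambda^k\Phi^k(X)$ satisfies $\Phi(X_\lambda)=\lambda X_\lambda$, so $\mu(\{\lambda\})=\psi(X_\lambda)=0$. By Wiener's lemma,
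\[
\frac1n\sum_{k<n}|\psi_k(X)|\to0 .
\]
There are projections $Q\le Z$ with $Q\Ae Q$ finite dimensional and $\varphi(Z-Q)$ arbitrarily small. For $X\in\Ae Z$ we have $X-QXQ=(Z-Q)X+QX(Z-Q)$, so \eqref{eq:cs} gives
$\|\psi_k|_{\Ae Z}\|\le\|\psi_k|_{Q\Ae Q}\|+2\varphi(Z-Q)^{1/2}$. It follows that
\begin{equation}\label{eq:cesaro}
\frac1n\sum_{k<n}\|\psi_k|_{\Ae Z}\|\to0 .
\end{equation}

We now pass from $Z$ to $P$. The norms $\|\psi_n\|$ decrease to a limit $c$. Let $\psi_n=\psi_n^+-\psi_n^-$ be the Jordan decomposition and $|\psi_n|=\psi_n^++\psi_n^-$. Splitting $\psi_{n+k}=\psi_n^+\circ\Phi^k-\psi_n^-\circ\Phi^k$ along the central projection $Z$, we get
\[
c\le\|\psi_{n+k}\|\le\|\psi_{n+k}|_{\Ae Z}\|+\|\psi_n\|-|\psi_n|(\Phi^k(Z)).
\]
Averaging over $k$ and using \eqref{eq:cesaro} gives $|\psi_n|(H)\le\|\psi_n\|-c$, which tends to $0$. Let $P_\epsilon\le\epsilon^{-1}H$ be the spectral projection of $H$ for $[\epsilon,1]$. For $X$ in the unit ball of $P\Ae P$, two applications of \eqref{eq:cs} yield
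\[
|\psi_n(X)|\le|\psi_n(XP_\epsilon)|+|\psi_n(X(P-P_\epsilon))|
\le\big(\epsilon^{-1}|\psi_n|(H)\big)^{1/2}+\varphi(P-P_\epsilon)^{1/2}.
\]
Letting $n\to\infty$ and then $\epsilon\to0$ proves \eqref{eq:norm}.

If $A\in\Ni$, then $AP=\Phi^n(A_nP)$ with $A_n\in\Ni$ and $\|A_n\|=\|A\|$. Since $A_nP\in P\Ae P$, \eqref{eq:norm} shows that every normal functional vanishing on $\Me_r$ vanishes at $AP$. So $AP\in\Me_r$. In the two special cases of the statement, $P=I$.
\end{proof}

\begin{coro}\label{coro:onto}
Assume $P=I$. Then $\Ne=\Me_r$ if and only if $\Phi(\Ne)=\Ne$. This holds if the spectrum of $\Phi$ does not contain the whole unit circle, and also if $\Ae$ is a direct sum of matrix algebras.
\end{coro}

\begin{proof}
The equivalence follows from $\Ni=\Me_r$. A non surjective linear isometry of a Banach space has the closed unit disc as its spectrum, so every point of the circle is an approximate eigenvalue. Applied to $\Phi|_\Ne$, this gives the first sufficient condition. If $\Ae$ is a direct sum of matrix algebras, its unit ball is compact for the norm $\varphi(X^*X)^{1/2}$, and so is the unit ball of $\Ne$. The map $\Phi$ is an isometry of the latter compact metric space into itself, hence is onto.
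\end{proof}

\subsection{Finite algebras}

A finite algebra has a faithful tracial state, but the channel need not preserve any trace. Averaging a trace along the evolution gives a sufficient substitute.

\begin{thm}\label{thm:finite}
\begin{enumerate}
\item[(i)] If $\Ae$ is finite, every subalgebra $\Be$ with $\Fe\subseteq\Be\subseteq\Ne$ is $\varphi$-expected.
\item[(ii)] If the diffuse part of $\Ae$ is finite, then $\Ni$ is $\varphi$-expected, that is, $\Ni=\Ra$.
\end{enumerate}
\end{thm}

\begin{proof}
(i) Let $\tau$ be a faithful tracial state and put $\omega=\tau\circ E_\Fe$, a faithful state. For $A\in\Ne$ and $X\in\Ae$, \eqref{eq:mult} gives
\[
\omega(AX)=\lim_n\frac1n\sum_{k<n}\tau(\Phi^k(A)\Phi^k(X))=\omega(XA).
\]
So $\Be$ lies in the centralizer of $\omega$ and has an $\omega$-preserving expectation $E_\Be$. Both $E_\Fe\circ E_\Be$ and $E_\Fe$ are $\omega$-preserving expectations onto $\Fe$, hence they coincide. Since $\varphi=\varphi\circ E_\Fe$, we get $\varphi\circ E_\Be=\varphi$.

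(ii) Put $Q=I-P$. By Theorem \ref{thm:atomic} we may assume $Q\ne0$, and $Q\le I-Z$, so $Q\Ae Q$ is finite. As $Q\in\Fe$, $\Phi$ restricts to a channel on $Q\Ae Q$ with faithful invariant state $\varphi/\varphi(Q)$. The algebra $\Ni Q$ lies between the fixed points and the DFA of this restriction. By (i) there is a $\varphi$-preserving expectation $E':Q\Ae Q\to\Ni Q$. Then
\[
E(X)=E_r(PXP)+E'(QXQ)
\]
is a normal conditional expectation onto $\Me_rP\oplus\Ni Q=\Ni$. It preserves $\varphi$, because $\varphi(PXQ)=\varphi(PE_\Fe(X)Q)=0$ and likewise $\varphi(QXP)=0$.
\end{proof}

\section{Irreversible decoherence free algebras}\label{sec:negative}

We call a channel with invariant state $\varphi$ \emph{mixing} if $\|\psi\circ\Phi^n-\varphi\|\to0$ for every state $\psi$. If $\varphi$ is faithful, this implies
\[
\Fe=\Me_r=\Ni=\mathbb CI.
\]
Indeed, for $A=\Phi^n(A_n)$ with $\|A_n\|=\|A\|$, we have $\psi(A)-\varphi(A)=(\psi\circ\Phi^n-\varphi)(A_n)\to0$. In particular such a channel is irreducible and aperiodic.

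\subsection{Endomorphisms with a faithful invariant state}

Let $\nu$ be a probability measure on $[-1,1]$ which is not a point mass. Put
\[
m=\nu^{\otimes\mathbb N},\qquad \Ka=L^2(\nu),\qquad \Ha=L^2([-1,1]^{\mathbb N},m),\qquad c_n=1/n!\,.
\]
For $x=(x_1,x_2,\dots)$ we write $(s,x)=(s,x_1,x_2,\dots)$, and we identify bounded functions with multiplication operators when convenient. Define a unitary $U:\Ha\to\Ka\otimes\Ha$ and a normal unital *-endomorphism $\theta$ of $B(\Ha)$ by
\[
(Uf)(s;x)=\exp\Big(is\sum_{l\ge1}c_lx_l\Big)f(s,x),\qquad \theta(A)=U^*(I\otimes A)U.
\]
Since $\dim\Ka\ge2$, $\theta$ is not onto. For $y\in[-1,1]^{\mathbb N}$ consider the unit vectors and vector states
\[
u_y(x)=\exp\Big(i\sum_{j,l\ge1}c_{j+l-1}\,y_jx_l\Big),\qquad \omega_y=\<u_y,\,\cdot\,u_y\>.
\]
As $\sum_nnc_n<\infty$, they are norm continuous in $y$ for the product topology. Separating the terms with $l=1$ in $u_y(s,x)$ and those with $j=1$ in $u_{(s,y)}(x)$, we find, for $f\in\Ha$,
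\begin{equation}\label{eq:key}
U(fu_y)(s;\cdot)=\exp\Big(is\sum_{j\ge1}c_jy_j\Big)\,f(s,\cdot)\,u_{(s,y)}.
\end{equation}

\begin{lemma}\label{lemma:total}
Let $Y=\prod_jY_j$, where each $Y_j\subseteq[-1,1]$ has at least two points. Then the vectors $u_y$, $y\in Y$, span a dense subspace of $\Ha$.
\end{lemma}

\begin{proof}
Let $\mathcal L$ be their closed span. We show by induction on $l\ge1$ that $x_l\mathcal L\subseteq\mathcal L$. Assume this for $x_1,\dots,x_{l-1}$ and fix $y\in Y$. For each $j$, we can change the $j$-th coordinate of $y$ by some $\delta_j$, with $0<|\delta_j|\le2$, without leaving $Y$. Hence $u_y\exp(i\delta_j\sum_kc_{j+k-1}x_k)\in\mathcal L$. By the induction hypothesis we may remove the factors with $k<l$, so that
\[
u_y\,\frac{e^{i\delta_jt_j}-1}{i\delta_jc_{j+l-1}}\in\mathcal L,\qquad\mbox{where } t_j(x)=\sum_{k\ge l}c_{j+k-1}x_k.
\]
Since $\sum_{k>n}c_k\le c_n/n$, we have $t_j/c_{j+l-1}\to x_l$ and $t_j\to0$ uniformly as $j\to\infty$. So the fraction tends uniformly to $x_l$, and $x_lu_y\in\mathcal L$. This holds for all $y\in Y$, which completes the induction.

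Thus $\mathcal L$ contains $pu_y$ for every polynomial $p$ in the coordinates. Polynomials are dense in $\Ha$ and $|u_y|=1$, so $\mathcal L=\Ha$.
\end{proof}

\begin{thm}\label{thm:endo}
The state $\varphi=\int\omega_y\,dm(y)$ on $B(\Ha)$ is faithful and $\theta$-invariant, and $\theta$ is mixing. Hence $\Ne(\theta)=B(\Ha)$ and $\Me_r(\theta)=\mathbb CI$.
\end{thm}

\begin{proof}
The state is normal, with density $\int|u_y\>\<u_y|\,dm(y)$. By \eqref{eq:key}, $\omega_y\circ\theta=\int\omega_{(s,y)}d\nu(s)$, so $\varphi$ is invariant. If $\varphi(A^*A)=0$, then by continuity $Au_y=0$ for all $y\in({\rm supp}\,\nu)^{\mathbb N}$, and $A=0$ by Lemma \ref{lemma:total}.

Let $f$ be a unit vector depending only on $x_1,\dots,x_k$, and let $\psi$ be its vector state. We iterate \eqref{eq:key}, starting from $y=0$, for which $u_y=1$. For $n>k$ this gives
\[
\psi\circ\theta^n=\int|f(s_1,\dots,s_k)|^2\,\omega_{(s_n,\dots,s_1,0,0,\dots)}\,d\nu^{\otimes n}(s).
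\]
On the other hand,
\[
\varphi=\iint|f(s_1,\dots,s_k)|^2\,\omega_{(s_n,\dots,s_{k+1},y)}\,d\nu^{\otimes n}(s)\,dm(y).
\]
The two subscripts agree in their first $n-k$ coordinates. By uniform continuity of $y\mapsto\omega_y$, we get $\|\psi\circ\theta^n-\varphi\|\to0$. Convex combinations of such $\psi$ are norm dense among the states, so $\theta$ is mixing. Finally, $\Ne(\theta)=B(\Ha)$ because $\theta$ is multiplicative.
\end{proof}

For $\nu=\frac12(\delta_{-1}+\delta_1)$, the channel $\theta$ has the two Kraus operators
\[
(V_\pm f)(x)=2^{-1/2}\exp\Big(\pm i\sum_{l\ge1}x_l/l!\Big)f(\pm1,x).
\]

\begin{rem}
Without the phase factor, $\theta$ would be the Haar shift of \cite{BJP}, whose invariant state is pure. Absorbing states of finite rank for semigroups of endomorphisms were constructed by Arveson \cite{Arv}. Our phases are those of a weighted graph state \cite{DHHLB}, and $\varphi$ can be viewed as the reduced state of half of a spin chain. Pairs of Cuntz isometries without a common invariant subspace, such as $V_+^*,V_-^*$, were first found by Read \cite{Read}. What we need in addition is the invariant state.
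\end{rem}

\subsection{Prescribed decoherence free algebras}

In the rest of this section $\nu$ is the normalized Lebesgue measure, so that $\Ka$ is infinite dimensional. As in the examples of \cite{SU,AFK}, we add noise generated by unitaries in the commutant of a given algebra. Here the noise acts trivially on the range of $\theta$, and for this reason a faithful invariant state survives.

\begin{thm}\label{thm:universal}
Every properly infinite subalgebra $\Be\subseteq B(\Ha)$ is the DFA of a mixing channel on $B(\Ha)$ with a faithful invariant state.
\end{thm}

\begin{proof}
The algebra $\Be$ contains a unital copy of $B(\ell^2\otimes\ell^2)$, hence a type I$_\infty$ factor with infinite dimensional commutant. Any two such factors are unitarily conjugate in $B(\Ha)$, and $\theta(B(\Ha))$ is one of them. So we may assume $\theta(B(\Ha))\subseteq\Be$.

Choose unitaries $W_0=I,W_1,W_2,\dots$ generating $\Be'$ and put
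\[
D(A)=\sum_{k\ge0}2^{-k-1}W_k^*AW_k,\qquad \Phi=\theta\circ D.
\]
By \eqref{eq:kraus}, $\Me(D)=\Be$. Moreover $D$ is the identity on $\Be$, so $D\circ\theta=\theta$ and $\Phi^n=\theta^n\circ D$. Since $\theta^n$ is an injective *-homomorphism, $\Me(\Phi^n)=\Me(D)=\Be$ for all $n\ge1$. By Theorem \ref{thm:endo}, $\psi\circ\Phi^n\to\varphi\circ D$ in norm for every state $\psi$. The limit is invariant, and it is faithful because $\varphi\circ D\ge\frac12\varphi$.
\end{proof}

\subsection{A multiplicative core without conditional expectation}

On $B(\Ha)$ the core is always expected, by Theorem \ref{thm:atomic}. This changes if we add a classical register which records the signs of the coordinates discarded by $\theta$.

\begin{prop}\label{prop:core}
On $L^\infty[0,1]\otimes B(\Ha)$ there is a channel with a faithful invariant state for which $\Ni$ is not the range of any normal conditional expectation.
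\end{prop}

\begin{proof}
Let $\Sigma=\{+,-\}^{\mathbb N}$ with the uniform product measure. We realize the algebra as $\Ae=L^\infty(\Sigma;B(\Ha))$. Let $\chi_\pm\in B(\Ka)$ be the indicator functions of $[0,1]$ and $[-1,0)$, and let ${\rm sgn}$ act coordinatewise. Put
\begin{align*}
\Theta(A)(\epsilon)&=U^*\big(\chi_+\otimes A(+,\epsilon)+\chi_-\otimes A(-,\epsilon)\big)U,\\
\tilde\varphi(A)&=\int\omega_y\big(A({\rm sgn}\,y)\big)\,dm(y).
\end{align*}
Then $\Theta$ is a normal unital *-endomorphism and $\tilde\varphi$ is a normal state. By \eqref{eq:key},
\[
\omega_y(\Theta(A)(\epsilon))=\int\omega_{(s,y)}\big(A({\rm sgn}\,s,\epsilon)\big)\,d\nu(s),
\]
so $\tilde\varphi$ is invariant. Given ${\rm sgn}\,y=\epsilon$, the sequence $y$ is uniformly distributed on $Y_\epsilon=\prod_j\epsilon_j[0,1]$. If $\tilde\varphi(A^*A)=0$, then for almost all $\epsilon$ we have $A(\epsilon)u_y=0$ for almost all, hence all, $y\in Y_\epsilon$. By Lemma \ref{lemma:total}, $A=0$. Thus $\tilde\varphi$ is faithful.

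Let $\mathcal D\subseteq\Ae$ be the maximal abelian subalgebra of bounded functions $g(\epsilon;x)$. On it,
\[
\Theta(g)(\epsilon;x)=g\big(({\rm sgn}\,x_1,\epsilon);(x_2,x_3,\dots)\big).
\]
On functions of $(\epsilon,{\rm sgn}\,x)$ this is the two-sided Bernoulli shift, an automorphism. Hence $\Ni$ contains the diffuse algebra $\mathcal C\subseteq B(\Ha)$ of functions of ${\rm sgn}\,x$. Further, $x_1$ commutes with $\Theta(\Ae)$, so $x_l=\Theta^{l-1}(x_1)$ commutes with $\Theta^l(\Ae)\supseteq\Ni$. The $x_l$ and the center of $\Ae$ generate $\mathcal D$, and so $\mathcal C\subseteq\Ni\subseteq\mathcal D$.

Suppose that there is a normal conditional expectation onto $\Ni$. Compose it with the classical conditional expectation $\mathcal D\to\mathcal C$ and restrict to the constant functions $B(\Ha)\subseteq\Ae$. This is a normal conditional expectation of $B(\Ha)$ onto a diffuse algebra, which is impossible.
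\end{proof}

\subsection{The classification}

The following lemma transfers the examples to other algebras.

\begin{lemma}\label{lemma:transfer}
Let $\Ae=\Ae_1\oplus\Ae_2$, let $E:\Ae_1\to\Be$ be a faithful normal conditional expectation and let $\Psi$ be a channel on $\Be$ with a faithful invariant state. Then $\Phi=(\Psi\circ E)\oplus{\rm id}$ has a faithful invariant state. Each of the algebras $\Ne,\Ni,\Me_r$ of $\Phi$ is the direct sum of the corresponding algebra of $\Psi$ and $\Ae_2$. If it is the range of a normal conditional expectation on $\Ae$, then the corresponding algebra of $\Psi$ is the range of one on $\Be$.
\end{lemma}

\begin{proof}
Let $\psi$ be the faithful invariant state of $\Psi$. The average of $\psi\circ E$ and a faithful state of $\Ae_2$ (if $\Ae_2\neq0$) is faithful and invariant. For $X\in\Me(\Psi\circ E)$,
\[
\psi(E(X^*X))=\psi\big(\Psi(E(X))^*\Psi(E(X))\big)\le\psi(E(X)^*E(X)).
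\]
So $\psi\circ E$ vanishes at $(X-E(X))^*(X-E(X))$, and $X\in\Be$. Hence $\Ne(\Psi\circ E)=\Ne(\Psi)$. The other two algebras depend only on the restriction of the channel to its DFA. For the last statement, restrict the expectation to $\Be\oplus0$.
\end{proof}

We can now prove the main result.

\begin{thm}\label{thm:main}
Let $\Ae$ be a von Neumann algebra with separable predual. Below, ``always'' means ``for every channel on $\Ae$ with a faithful normal invariant state''.
\begin{enumerate}
\item[(i)] $\Ne=\Me_r$ always holds if and only if $\Ae$ is a direct sum of matrix algebras.
\item[(ii)] $\Ni=\Me_r$ always holds if and only if $\Ae$ is atomic.
\item[(iii)] $\Ne$ is always the range of a normal conditional expectation if and only if $\Ae$ is finite.
\item[(iv)] $\Ni$ is always the range of a normal conditional expectation if and only if the diffuse part of $\Ae$ is finite.
\end{enumerate}
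On the algebras in (iii) and (iv), the expectation can be chosen to preserve the given invariant state. In (iv) it then commutes with $\Phi$, and $\Phi^n\to0$ pointwise in the $w^*$-topology on its kernel.
\end{thm}

\begin{proof}
Sufficiency and the last assertions follow from Corollary \ref{coro:onto}, Theorems \ref{thm:atomic} and \ref{thm:finite}, and Proposition \ref{prop:eid}.

For necessity we use Lemma \ref{lemma:transfer} and two structural facts. First, a properly infinite algebra $\Ae_1$ is isomorphic to $\Ae_1\otimes B(\Ha)$. Second, a diffuse algebra has a faithful state with diffuse centralizer \cite[Lemma 2.1]{HU}. A maximal abelian subalgebra of this centralizer is isomorphic to $L^\infty[0,1]$ and is the range of a faithful normal conditional expectation.

If $\Ae$ is not atomic, let $\Ae_1$ be its diffuse part, $\Be\simeq L^\infty[0,1]$, and let $\Psi$ be a two-sided Bernoulli shift. Then $\Ne(\Psi)=\Ni(\Psi)=\Be$ and $\Me_r(\Psi)=\mathbb CI$. So the properties in (i) and (ii) fail.

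If $\Ae$ is not finite, it has a properly infinite summand $\Ae_1\simeq\Ae_1\otimes B(\Ha)$. A faithful state on the first factor gives a faithful expectation onto $\Be=B(\Ha)$. By Theorem \ref{thm:universal} there is $\Psi$ with $\Ne(\Psi)\simeq L^\infty[0,1]\otimes B(\ell^2)$. This algebra is not atomic, so the properties in (iii) and (i) fail. An algebra which is both atomic and finite is a direct sum of matrix algebras, so (i)--(iii) are proved.

If the diffuse part of $\Ae$ is not finite, there is a diffuse properly infinite summand $\Ae_1\simeq\Ae_1\otimes B(\Ha)$. It has a faithful normal expectation onto $\Be\simeq L^\infty[0,1]\otimes B(\Ha)$, and we take $\Psi$ from Proposition \ref{prop:core}.
\end{proof}

{\bf Conclusions.}
Theorem \ref{thm:endo} contradicts Proposition 4(ii) and Theorem 1 of \cite{CJ}, as well as the description of the DFA of an irreducible channel in Corollary 2 there. Theorem \ref{thm:universal} contradicts the atomicity asserted in \cite[Corollary 1]{CJ}. Arguments relying on these statements need either $\Ni$ in place of $\Ne$ or the hypothesis $\Phi(\Ne)=\Ne$. This hypothesis holds in finite dimension, under the spectral condition of Corollary \ref{coro:onto}, and for uniformly continuous semigroups, so the theorem of \cite{SU} is not affected.

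\section{Further examples}\label{sec:examples}

\subsection{Finite decoherence free algebras}

Theorem \ref{thm:universal} does not cover finite algebras. Many of them are obtained from one-sided Bernoulli shifts.

\begin{prop}\label{prop:bernoulli}
Let $\mathcal Q$ be a von Neumann algebra with a faithful state. Then its infinite tensor power $\Be$, in the GNS representation of the product state, is the DFA of a channel with a faithful invariant state on the algebra of all bounded operators.
\end{prop}

\begin{proof}
Let $(\Ka_0,\Omega_0)$ be the GNS space and vector of $\mathcal Q$, and let $(\Ha_1,\Omega)$ be their infinite tensor power. On $\Ha_1=\Ka_0\otimes\Ha_1$ put $\sigma(A)=I\otimes A$. Let $G$ be a countable group of unitaries generating $\mathcal Q'$, and let $\Gamma$ be the group of sequences $\gamma=(g_1,g_2,\dots)$ in $G$ which are eventually equal to $I$. Write $r(\gamma)$ for the last index with $g_r\ne I$ (zero if there is none) and $s(\gamma)=(g_2,g_3,\dots)$. The unitaries $W_\gamma=\bigotimes_ig_i$ generate $\Be'$, and the vectors $W_\gamma\Omega$ are total in $\Ha_1$. Let $\omega_\gamma$ be their vector states.

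Choose a probability $p$ on $\Gamma$ with all $p_\gamma>0$ and $\sum_\gamma p_\gamma r(\gamma)<\infty$, and put
\[
\Phi(A)=\sigma\Big(\sum_\gamma p_\gamma W_\gamma^*AW_\gamma\Big).
\]
By \eqref{eq:kraus}, $\Me(\Phi)=\Be$. Since $\Phi(\Be)=\sigma(\Be)\subseteq\Be$, we get $\Ne=\Be$.

We have $\omega_\gamma\circ\Phi=\sum_\delta p_\delta\,\omega_{\delta s(\gamma)}$, which defines a Markov chain on $\Gamma$ with strictly positive transition probabilities. Let $\delta_0,\delta_1,\dots$ be independent with law $p$. Since $\sum_n\mathbb P(r(\delta_n)>n)<\infty$, the product $\delta_0\,s(\delta_1)\,s^2(\delta_2)\cdots$ almost surely has only finitely many nontrivial factors. Its law $\pi$ is stationary for the chain, hence strictly positive. So $\sum_\gamma\pi_\gamma\omega_\gamma$ is a faithful invariant state.
\end{proof}

\begin{coro}\label{coro:injective}
Every von Neumann algebra whose finite part is injective is isomorphic to the DFA of a channel on a type I factor with a faithful invariant state.
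\end{coro}

\begin{proof}
The class of such DFAs is closed under countable direct sums, by Lemma \ref{lemma:transfer} applied to $\bigoplus_iB(\Ha_i)\subseteq B(\bigoplus_i\Ha_i)$. It is closed under tensoring with a matrix algebra $M_n$, by \eqref{eq:kraus} applied to the powers of ${\rm id}\otimes\Phi$. It contains $\mathbb C$ and, by Theorem \ref{thm:universal}, all properly infinite algebras. By \cite{Connes}, a finite injective algebra is a countable direct sum of algebras $M_n$, $M_n\otimes L^\infty[0,1]$, $R$ and $R\otimes L^\infty[0,1]$, where $R$ is the hyperfinite II$_1$ factor. Now $L^\infty[0,1]$, $R$ and $R\otimes L^\infty[0,1]$ are tracial infinite tensor powers of $\mathbb C^2$, $M_2$ and $M_2\otimes\mathbb C^2$, so Proposition \ref{prop:bernoulli} applies.
\end{proof}

\begin{rem}
Some condition on the finite part is necessary. There is a II$_1$ factor all of whose unital endomorphisms are inner automorphisms \cite{Dep}. If it were the DFA of a channel on $B(\Ha)$ with a faithful invariant state, it would equal $\Me_r$ by Corollary \ref{coro:onto}, and so it would be atomic. We do not know exactly which non injective algebras of type II$_1$ occur.
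\end{rem}

\subsection{A semigroup in continuous time}

The construction of Theorem \ref{thm:endo} has a Gaussian version. It shows that uniform continuity cannot be dropped from the theorem of \cite{SU}.

\begin{prop}
On a type I factor there is a $w^*$-continuous semigroup $(\theta_t)_{t\ge0}$ of normal unital *-endomorphisms, not surjective for $t>0$, with a faithful invariant state. Its DFA is the whole factor and differs from its reversible subalgebra.
\end{prop}

\begin{proof}
Let $b$ be a standard Brownian motion and $\Ha_W$ the $L^2$ space of Wiener measure. The independent paths $b|_{[0,t]}$ and $b_{t+\cdot}-b_t$ give a factorization $\Ha_W=\Ha_{[0,t]}\otimes\Ha_W$, and $\sigma_t(A)=I\otimes A$ is a $w^*$-continuous semigroup (the CCR flow). Put $J(r)=\int_1^2e^{-\lambda r}d\lambda$ and
\[
v_t=\exp\Big(i\int_0^\infty\!\!\int_0^{t\wedge r}J(r-s)\,db_s\,db_r\Big).
\]
The kernel of this double integral is square integrable and depends continuously on $t$ in $L^2$. So the multiplication operators $v_t$ are strongly continuous in $t$, and splitting the integral at $s=t$ gives $v_{t+t'}=v_t\sigma_t(v_{t'})$. Hence $\theta_t(A)=v_t^*\sigma_t(A)v_t$ is a $w^*$-continuous semigroup of endomorphisms, not onto for $t>0$.

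For $g\in L^2(\mathbb R_+;\mathbb R)$ let $\omega_g$ be the vector state of $e_g=\exp(i\int g\,db)$. These vectors are total and depend continuously on $g$. The function $v_te_g$ is the product of a unimodular function of $b|_{[0,t]}$ and of $e_{g_t}(b_{t+\cdot}-b_t)$, where
\[
g_t(r)=g(t+r)+\int_0^tJ(r+t-s)\,db_s .
\]
Therefore $\omega_g\circ\theta_t=\mathbb E\,\omega_{g_t}$. Extend $b$ to a two-sided Brownian motion and take the random function $g(r)=\int_{-\infty}^0J(r-s)\,db_s$. Then $g_t(r)=\int_{-\infty}^tJ(r+t-s)\,db_s$ has the same law as $g$. This law is the centered Gaussian measure on $L^2(\mathbb R_+;\mathbb R)$ with covariance $C^2$, where $C$ is the Hilbert--Schmidt operator with kernel $J(r+s)$. So $\mathbb E\,\omega_g$ is an invariant state. Since
\[
\<h,Ch\>=\int_1^2\Big|\int_0^\infty e^{-\lambda r}h(r)\,dr\Big|^2d\lambda
\]
and the Laplace transform is analytic and injective, $C$ is injective. The Gaussian measure thus has full support, and the state is faithful. Finally, the peripheral eigenvectors of the semigroup lie in the proper subalgebra $\theta_1(B(\Ha_W))$.
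\end{proof}

\end{document}
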